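\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title[Property $(\tau)$ and non-expanding groups]{Property $(\tau)$, sparse Kazhdan sets, and finite groups that do not expand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

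\begin{abstract}
Let $G$ be a group with property $(\tau)$. The irreducible representations with finite image of a finite-index subgroup of $G$ are separated, in a quantitative way, by their values on the Schreier generators. We show that, in every sufficiently deep subgroup, an arbitrarily small proportion of these generators suffices. We use this to answer two questions of Sabatini in the negative: there are $2$-generated finite groups without abelian composition factors, and with barely superpolynomial representation growth, which no bounded number of generators turns into expanders. It also follows that, along cofinal chains in a Kazhdan group, the profinite rank and the logarithm of the order of the abelianization are sublinear in the index. A second construction gives groups of chief length two which satisfy the classical necessary conditions for expansion, yet need $(\log|G|)^{1/3-o(1)}$ generators to expand.
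\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $S=(s_1,\dots,s_k)$ be a tuple of elements of $G$. The \emph{spectral gap} $\gap(G,S)$ is the supremum of the numbers $\lambda$ such that
\[
\frac1{2k}\sum_{i=1}^k\|\pi(s_i)\xi-\xi\|^2\geq\lambda\|\xi\|^2
\]
for every unitary representation $\pi$ with finite image and no non-zero invariant vectors, and every vector $\xi$. For a non-trivial finite group this is the normalized spectral gap of the Cayley graph. A tuple with positive gap generates every finite quotient of $G$. A finitely generated group has \emph{property $(\tau)$} if some tuple has positive gap; Kazhdan groups are examples. A sequence of finite groups is \emph{expanding} if there are $k$ and $\varepsilon>0$ such that each of them contains a $k$-tuple with gap at least $\varepsilon$.

By a theorem of Wang \cite{Wa}, the finite-dimensional irreducible representations of a Kazhdan group are isolated. Doucha, Malicki and Valette \cite{DMV} made this quantitative, by turning an approximate agreement between $\sigma$ and $\pi$ into an almost invariant vector of $\overline\sigma\otimes\pi$. The version of this argument that we need goes back to de la Harpe, Robertson and Valette \cite{HRV}. Write $\|\cdot\|_2$ for the normalized Hilbert--Schmidt norm, and $r_m(K)$ for the number of classes of irreducible representations of $K$ of degree $m$ with finite image.

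\begin{prop}[cf.\ \cite{HRV,DMV}]\label{wang}
Let $0<\eta\leq1$, and let $C$ be an $N$-tuple in a group $K$ with $\gap(K,C)\geq\eta^2/2$. If $\sigma,\pi:K\to U(m)$ are irreducible with finite image, and $\|\sigma(c)-\pi(c)\|_2<\eta$ for every entry $c$ of $C$, then $\sigma$ and $\pi$ are equivalent. Consequently $r_m(K)\leq(5/\eta)^{2Nm^2}$.
\end{prop}

Counting of this kind is the main tool for proving that finite groups are not expanding. Set $R_m(G)=r_1(G)+\dots+r_m(G)$, and let $\ab_m(G)$ be the largest order of the abelianization of a subgroup of index at most $m$. Along an expanding sequence, the number of generators is bounded and
\begin{equation}\label{classical}
\ab_m(G)\leq e^{O(m)},\qquad R_m(G)\leq e^{O(m^2)}.
\end{equation}
The first bound is due to Lubotzky and Weiss \cite{LW}, the second is from \cite{HRV}. The problem we address is whether anything else can prevent expansion.

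\begin{question}[Sabatini, Questions 1.1 and 4.4 in \cite{Sa}]\label{sab}
Consider a sequence of $d$-generated finite groups, with $d$ fixed.
\begin{enumerate}[(a)]
\item If the groups have no abelian composition factors, is the sequence expanding?
\item If the groups satisfy \eqref{classical}, is the sequence expanding?
\end{enumerate}
\end{question}

There is a good deal of positive evidence. The non-abelian finite simple groups are expanding \cite{KLN,BGT}. So are the iterated wreath products of a large alternating group \cite{RSW}, and the $d$-generated powers of simple groups of Lie type other than the Suzuki groups \cite{LS}. In the other direction, Jezernik \cite{Je} recently showed that, in both (a) and (b), one cannot always expand with exactly $d$ generators. He records in section 1.5 of \cite{Je} that the questions themselves, which allow any bounded number of generators, remain open.

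We will see that both have a negative answer. The idea is to apply Proposition \ref{wang} to a subgroup $K$ of index $n$, testing representations on far fewer than its $kn$ Schreier generators.

\begin{Def}
Fix a $k$-tuple $S$ in $G$ and a number $\beta>0$. A tuple in a finite-index subgroup $K\leq G$ is \emph{$\beta$-sparse} if it has at most $\beta k[G:K]$ entries.
\end{Def}

Our main result, proved in section 2, is a sparse version of Wang's theorem.

\begin{thm}\label{main}
Let $S$ be a $k$-tuple in a group $G$ with $\gap(G,S)\geq\lambda$, where $0<\lambda\leq2$. Let $0<\beta\leq1/2$, and set $\eta=\beta\lambda/24$.
\begin{enumerate}[(i)]
\item Assume that $G$ has arbitrarily large finite quotients. There is a finite-index normal subgroup $K_0$ such that every finite-index subgroup $K\leq K_0$ contains a $\beta$-sparse tuple $C$ with $\gap(K,C)\geq\eta^2/2$. In particular, the conclusions of Proposition \ref{wang} hold for $C$.
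\item Let $K_0>K_1>\dots>K_\ell$ be finite-index normal subgroups of $G$. For all but at most
\[
\frac{12}\beta\log\frac2\lambda+\log_2\frac2\beta
\]
indices $j<\ell$, there is a $\beta$-sparse tuple $C$ in $K_j$ with $\gap(K_j/K_{j+1},C)\geq\eta^2/2$.
\end{enumerate}
\end{thm}

This is a new necessary condition for expansion. In section 3 we use it to settle Question \ref{sab}.

\begin{thm}\label{anabelian}
Let $T_0,T_1,\dots$ be non-abelian finite simple groups. There are $2$-generated finite groups $G_\ell$ $(\ell\geq1)$, with composition factors among $T_0,\dots,T_{\ell-1}$, such that for every $k$ and every $k$-tuple $S$ in $G_\ell$:
\[
\gap(G_\ell,S)\leq3\exp\Bigl(-\frac{\ell}{12k}\Bigr).
\]
In particular the sequence $(G_\ell)$ is not expanding. Moreover, given a function $\omega:\mathbb N\to[0,\infty)$ tending to infinity, the $T_j$'s can be chosen so that, for all $m$ and $\ell$:
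\[
R_m(G_\ell)\leq m^{\omega(m)},\qquad \ab_m(G_\ell)\leq m^{\omega(m)+1}.
\]
\end{thm}

So (a) fails even if every composition factor is $\Alt(5)$, and (b) fails even if the bounds in \eqref{classical} are replaced by any bounds of the form $m^{\omega(m)}$ with $\omega\to\infty$.

For a single infinite group, Theorem \ref{main} makes the classical bounds subexponential in the index. Denote by $d(\widehat K)$ the minimal number of topological generators of the profinite completion of $K$.

\begin{cor}\label{gradient}
Let $G$ have property $(\tau)$ and arbitrarily large finite quotients; for instance, let $G$ be an infinite residually finite Kazhdan group. For every $\delta>0$ there is a finite-index subgroup $K_0$ such that every subgroup $K\leq K_0$ of finite index $n$ in $G$ satisfies
\[
d(\widehat K)\leq\delta n,\qquad |K/[K,K]|\leq e^{\delta n},\qquad r_m(K)\leq e^{\delta nm^2}\quad(m\geq1).
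\]
\end{cor}

Thus mod $p$ homology growth and torsion growth vanish in degree one, along every chain that is cofinal among the finite-index subgroups of $G$.

Two earlier results are close to Theorem \ref{main}. Lackenby \cite{La1,La2} proved that a finitely presented group whose derived $p$-series has linear growth of mod $p$ homology is large, and hence fails $(\tau)$. The pro-$p$ analogue of the first inequality in Corollary \ref{gradient} should be credited to him; his method uses linear codes, and so needs abelian quotients. Hutchcroft and Pete \cite{HP} proved that Kazhdan groups have cost one, by alternately thinning an invariant random set and taking unions of independent copies. We borrow this alternation. Their thinning takes place in new probability spaces, whereas ours has to stay inside the finite quotients of the given group, and is produced by representations of a subgroup.

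The groups of Theorem \ref{anabelian} have unbounded chief length, and our lower bound on the number of generators grows very slowly with their order. In section 4 we show that (b) also fails, by a much wider margin, for an independent reason.

\begin{thm}\label{affine}
For every sufficiently large prime $q\equiv3\pmod4$ there is a $2$-generated group $H_q=V\rtimes\PSL_2(\FF_q)$, with $V$ an irreducible module over a prime field and $\log|H_q|\asymp q^3$, such that:
\begin{enumerate}[(i)]
\item $\ab_m(H_q)\leq2^{7m}$ and $R_m(H_q)\leq e^{O(m\log(2m))}$ for all $m$;
\item if a $k$-tuple in $H_q$ has gap at least $\varepsilon\in(0,1]$, then
\[
k\geq\frac{c\,q}{\log q\,\log(q/\varepsilon)}.
\]
\end{enumerate}
Here $c>0$ and the implied constants are absolute.
\end{thm}

\section{A sparse version of Wang's theorem}

\subsection{Separating representations}

We include the short proof of Proposition \ref{wang}.

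\begin{proof}[Proof of Proposition \ref{wang}]
Realize $\overline\sigma\otimes\pi$ on $(M_m(\CC),\|\cdot\|_2)$ by $x\mapsto\pi(g)x\sigma(g)^{-1}$. This representation has finite image. The identity matrix is a unit vector, and $c$ moves it by $\|\pi(c)-\sigma(c)\|_2<\eta$. By the definition of the gap there is a non-zero invariant vector, that is, an intertwiner. So $\sigma$ and $\pi$ are equivalent by Schur's lemma.

The group $U(m)$ lies in the unit sphere of a Euclidean space of dimension $2m^2$. Comparing volumes, a maximal $\eta/2$-separated subset has at most $(1+4/\eta)^{2m^2}\leq(5/\eta)^{2m^2}$ points. This partitions $U(m)$ into that many cells, within each of which all distances are less than $\eta$. By the first part, the cells containing the $N$ matrices $\sigma(c)$ determine the class of $\sigma$.
\end{proof}

\subsection{Merging sparse sets}

Let $L$ be a finite-index normal subgroup of $G$. A set $Z\subset G$ is \emph{$L$-periodic} if it is a non-empty union of cosets of $L$, and \emph{periodic} if it is $L$-periodic for some such $L$. Let $\mu(Z)$ be its density, i.e.\ the proportion of the cosets of $L$ that it contains. Put
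\[
\partial_S(Z)=\frac1k\sum_{i=1}^k\mu\{g\in Z:s_ig\notin Z\},\qquad
\phi_S(Z)=\frac{\partial_S(Z)}{\mu(Z)}\in[0,1].
\]
Applying the definition of the gap to $1_Z-\mu(Z)\in\ell^2(G/L)$, we get $\partial_S(Z)\geq\gap(G,S)\,\mu(Z)(1-\mu(Z))$. Hence
\begin{equation}\label{easy}
\phi_S(Z)\geq\tfrac12\gap(G,S)\qquad\text{whenever }\mu(Z)\leq\tfrac12.
\end{equation}
In the other direction we have the discrete Cheeger inequality (see Chapter 13 in \cite{LP}): if $H$ is a non-trivial finite group and $C$ is a tuple in $H$, there is a non-empty $A\subset H$ with
\begin{equation}\label{cheeger}
|A|\leq\tfrac12|H|,\qquad \phi_C(A)\leq\sqrt{2\gap(H,C)}.
\end{equation}

The next lemma says that a set of small density can always be improved, at the price of increasing its density.

\begin{lem}\label{merge}
Let $0<\beta\leq1/2$, and let $Z$ be $L$-periodic with $\mu(Z)\leq\beta/2$. There is an $L$-periodic set $Z'$ with $\mu(Z')\leq\beta$ and $\phi_S(Z')\leq e^{-\beta/6}\phi_S(Z)$.
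\end{lem}

\begin{proof}
We work in $G/L$. Set $a=\mu(Z)$, $b_i=\mu\{g\in Z:s_ig\notin Z\}$ and $r=\lfloor\beta/a\rfloor\geq2$. Choose $g_1,\dots,g_r$ independently and uniformly, and let $Z'=Zg_1\cup\dots\cup Zg_r$. We always have $\mu(Z')\leq ra\leq\beta$.

Fix $x\in G/L$. The elements $xg_j^{-1}$ are independent and uniform. So $x\notin Z'$ with probability $(1-a)^r$, and the inequality of arithmetic and geometric means gives
\[
\EE\,\mu(Z')=1-(1-a)^r=a\sum_{j=0}^{r-1}(1-a)^j\geq ra(1-a)^{(r-1)/2}.
\]
The set of $y$ such that $y\in Z$ or $s_iy\in Z$ has density $a+b_i$. Therefore the probability that $x\in Z'$ and $s_ix\notin Z'$ equals
\[
(1-a)^r-(1-a-b_i)^r\leq rb_i(1-a)^{r-1}.
\]
Averaging over $x$ and $i$, we obtain $\EE\,\partial_S(Z')\leq r(1-a)^{r-1}\partial_S(Z)$. Thus for some choice of the $g_j$'s:
\[
\phi_S(Z')\leq\frac{\EE\,\partial_S(Z')}{\EE\,\mu(Z')}\leq(1-a)^{(r-1)/2}\phi_S(Z)\leq e^{-a(r-1)/2}\phi_S(Z).
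\]
It remains to note that $a(r-1)\geq a(r+1)/3\geq\beta/3$.
\end{proof}

\subsection{Thinning sparse sets}

Let $K$ be a finite-index subgroup of $G$, not necessarily normal. Choose a representative $t_x$ of each coset $x\in G/K$. The Schreier generators $c(i,x)\in K$ are defined by
\[
s_it_x=t_{s_ix}\,c(i,x).
\]
For a periodic set $Z$ with $ZK=Z$, let $C_{Z,K}$ be the tuple of all $c(i,x)$ with $1\leq i\leq k$ and $x\subset Z$. It has exactly $k\mu(Z)[G:K]$ entries, so it is $\mu(Z)$-sparse.

If this tuple fails to separate representations of $K$, then by Proposition \ref{wang} it has a small gap. We now show that a small gap allows us to halve the density of $Z$ almost for free.

\begin{lem}\label{thin}
Let $Z$ and $K$ be as above. Let $L$ be a finite-index normal subgroup of $G$, properly contained in $K$. There is an $L$-periodic set $Z_1\subset Z$ with
\[
\mu(Z_1)\leq\tfrac12\mu(Z),\qquad
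\phi_S(Z_1)\leq\phi_S(Z)+\sqrt{2\gap(K/L,C_{Z,K})}.
\]
\end{lem}

\begin{proof}
Write $C=C_{Z,K}$. Let $A\subset K$ be the preimage of the subset of $K/L$ given by \eqref{cheeger}, and let $\nu$ denote density in $K$, so that $\nu(A)\leq1/2$. Set
\[
Z_1=\bigcup_{x\subset Z}t_xA.
\]
This set is $L$-periodic, and $\mu(Z_1)=\mu(Z)\nu(A)$. For $g=t_xa\in Z_1$ we have $s_ig=t_{s_ix}c(i,x)a$. So $s_ig\notin Z_1$ only if $s_ix\not\subset Z$ or $c(i,x)a\notin A$. Counting these two cases separately:
\begin{align*}
\partial_S(Z_1)&\leq\partial_S(Z)\nu(A)+\frac1{k[G:K]}\sum_{i=1}^k\sum_{x\subset Z}\nu\{a\in A:c(i,x)a\notin A\}\\
&=\partial_S(Z)\nu(A)+\mu(Z)\nu(A)\phi_C(A).
\end{align*}
Divide by $\mu(Z_1)$ and use \eqref{cheeger}.
\end{proof}

Theorem \ref{main} will be deduced from the following combination of the two lemmas.

\begin{prop}\label{step}
Let $G,S,\lambda,\beta,\eta$ be as in Theorem \ref{main}, and let $Z,K,L$ be as in Lemma \ref{thin}, with $\mu(Z)\leq\beta$. If $\gap(K/L,C_{Z,K})<\eta^2/2$, there is an $L$-periodic set $Z'$ with $\mu(Z')\leq\beta$ and $\phi_S(Z')\leq e^{-\beta/12}\phi_S(Z)$.
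\end{prop}

\begin{proof}
By \eqref{easy} we have $\eta=\frac\beta{12}\cdot\frac\lambda2\leq\frac\beta{12}\phi_S(Z)$. So Lemma \ref{thin} gives an $L$-periodic set $Z_1$ with $\mu(Z_1)\leq\beta/2$ and
\[
\phi_S(Z_1)\leq\phi_S(Z)+\eta\leq e^{\beta/12}\phi_S(Z).
\]
Now apply Lemma \ref{merge} to $Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $h$ be the infimum of $\phi_S(Z)$ over the periodic sets of density at most $\beta$. Such sets exist because $G$ has arbitrarily large finite quotients, and $h\geq\lambda/2>0$ by \eqref{easy}. Choose one of them, $Z$, with $\phi_S(Z)<e^{\beta/12}h$, and choose $K_0$ such that $Z$ is $K_0$-periodic.

Let $K\leq K_0$ have finite index, and set $C=C_{Z,K}$, a $\beta$-sparse tuple. Every finite quotient of $K$ is a quotient of $K/L$ for some finite-index normal subgroup $L$ of $G$. If $\gap(K,C)<\eta^2/2$, then $\gap(K/L,C)<\eta^2/2$ for one such $L\neq K$. Proposition \ref{step} then produces a periodic set $Z'$ with $\mu(Z')\leq\beta$ and $\phi_S(Z')<h$, a contradiction.

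(ii) Call $j<\ell$ \emph{exceptional} if no tuple as in the statement exists. Since the index at least doubles at each step, there are at most $\log_2(2/\beta)$ values of $j$ with $[G:K_j]<1/\beta$. Suppose that there are other values of $j$, and let $j_0$ be the first of them.

For $j_0\leq j\leq\ell$ we define a $K_j$-periodic set $Z_j$ of density at most $\beta$, starting with $Z_{j_0}=K_{j_0}$. If $j$ is not exceptional, put $Z_{j+1}=Z_j$. If $j$ is exceptional, then the $\beta$-sparse tuple $C_{Z_j,K_j}$ has gap less than $\eta^2/2$ in $K_j/K_{j+1}$, and we let $Z_{j+1}$ be the set given by Proposition \ref{step}. If there are $E$ exceptional indices $j\geq j_0$, then by \eqref{easy}:
\[
\frac\lambda2\leq\phi_S(Z_\ell)\leq e^{-\beta E/12}\phi_S(Z_{j_0})\leq e^{-\beta E/12}.
\]
Hence $E\leq\frac{12}\beta\log\frac2\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gradient}]
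Fix a $k$-tuple $S$ with gap at least $\lambda\in(0,2]$, and apply Theorem \ref{main}(i). The tuple $C$ generates every finite quotient of $K$, so $d(\widehat K)\leq\beta kn$. By Proposition \ref{wang}:
\[
\log r_m(K)\leq2\beta k\log\Bigl(\frac{120}{\beta\lambda}\Bigr)\,nm^2.
\]
Both coefficients of $n$ tend to $0$ with $\beta$. Finally, the finitely generated abelian group $K/[K,K]$ has only $r_1(K)<\infty$ characters of finite order. So it is finite, of order $r_1(K)$.
\end{proof}

\begin{remark}
The tuple $C$ generates a dense subgroup of $\widehat K$, but we do not claim that it generates $K$. So Corollary \ref{gradient} concerns the rank gradient of $\widehat G$, and does not decide that of the discrete group $G$.
\end{remark}

\section{Proof of Theorem \ref{anabelian}}

Let $F$ be the free group of rank $2$. Define subgroups of $F$ by $K_0=F$ and
\[
K_{j+1}=\bigcap\{N\lhd K_j:K_j/N\cong T_j\}.
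\]
Each $K_j$ is characteristic in $F$, of finite index $n_j$, and is free of rank $n_j+1\geq2$ by Schreier's formula. Let $D_j(N)$ be the number of generating $N$-tuples of $T_j$. As finite simple groups are $2$-generated, $D_j(n_j+1)>0$. By a theorem of Hall \cite{Ha}:
\[
K_j/K_{j+1}\cong T_j^{\,t_j},\qquad t_j=\frac{D_j(n_j+1)}{|\mathrm{Aut}(T_j)|}\leq|T_j|^{n_j}.
\]
We set $G_\ell=F/K_\ell$. This is a $2$-generated finite group with the required composition factors. It is a multi-step version of the free subdirect powers used in \cite{Je}.

\begin{lem}\label{rank}
Every tuple in $K_j/K_{j+1}$ with at most $n_j$ entries has gap $0$.
\end{lem}

\begin{proof}
This is the exact case of the counting in Proposition \ref{wang}: the tuple is too short to separate the representations coming from $T_j$. Indeed, an $N$-tuple with positive gap generates, so $K_j/K_{j+1}$ has at most $D_j(N)$ epimorphisms onto $T_j$. By construction it has $D_j(n_j+1)$ of them. Since $D_j(N+1)\geq|T_j|D_j(N)$ for all $N$, this forces $N\geq n_j+1$.
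\end{proof}

Let $S$ be a $k$-tuple in $G_\ell$ with gap $\lambda>0$. Then $\lambda\leq2$, and $k\geq2$ because $G_\ell$ is not cyclic. Apply Theorem \ref{main}(ii) with $\beta=1/k$ to the chain $(K_j/K_\ell)_{0\leq j\leq\ell}$. A $\beta$-sparse tuple in $K_j/K_\ell$ has at most $n_j$ entries. By Lemma \ref{rank}, all $\ell$ indices are exceptional, so
\[
\ell\leq12k\log\frac2\lambda+\log_2(2k)\leq12k\log\frac2\lambda+k.
\]
Therefore $\lambda\leq2e^{1/12}e^{-\ell/(12k)}\leq3e^{-\ell/(12k)}$, which is the first assertion.

Now let $\omega$ be given. The index $n_j$ depends only on $T_0,\dots,T_{j-1}$. So we may choose inductively $T_j=\PSL_2(\FF_{p_j})$, with $p_j\geq7$ a prime so large that
\[
\omega(m)\geq13n_j\qquad\text{for all }m\geq d_j:=\frac{p_j-1}2.
\]
Every non-trivial irreducible representation of $T_j$ has degree at least $d_j$. Also $|T_j|\leq p_j^3\leq d_j^6$.

An irreducible representation of $T_j^{t_j}$ of degree at most $m$ is a tensor product with at most $u=\lfloor\log m/\log d_j\rfloor$ non-trivial factors. Each of these is specified by a coordinate and a character of $T_j$. So the number of such representations is at most
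\[
(t_j|T_j|)^u\leq d_j^{\,6(n_j+1)u}\leq m^{12n_j}.
\]

Let $\pi$ be a non-trivial irreducible representation of $G_\ell$ of degree at most $m$. There is a unique $j<\ell$ such that $\pi$ is trivial on $K_{j+1}$ but not on $K_j$. The restriction of $\pi$ to $K_j/K_{j+1}$ contains a non-trivial irreducible representation $\sigma$, so $m\geq d_j$. By Frobenius reciprocity, $\pi$ is a constituent of the representation induced from $\sigma$, and $\deg\pi\geq\deg\sigma$. Hence each $\sigma$ arises from at most $n_j$ classes $\pi$.

If $m<d_j$ for all $j<\ell$, it follows that $R_m(G_\ell)=1$. Otherwise $m\geq3$, and we let $J$ be the largest $j<\ell$ with $d_j\leq m$. Using $n_{j+1}\geq2n_j$, we get
\[
R_m(G_\ell)\leq1+\sum_{j\leq J}n_jm^{12n_j}\leq3n_Jm^{12n_J}\leq m^{13n_J}\leq m^{\omega(m)}.
\]

Finally, $\ab_m(G)\leq mR_m(G)$ for every finite group $G$ (Lemma 2.6 in \cite{LM}). Indeed, each linear character of a subgroup of index at most $m$ occurs in an irreducible representation of $G$ of degree at most $m$, and such a representation contains at most $m$ of these characters. \hfill$\square$

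\begin{question}
Theorem \ref{anabelian} just misses polynomial representation growth. If a sequence of $d$-generated finite groups satisfies $R_m\leq m^{O(1)}$, must it be expanding?
\end{question}

\section{Proof of Theorem \ref{affine}}

Let $q\equiv3\pmod4$ be a large prime. Set $Q=\PSL_2(\FF_q)$, $d=(q-1)/2$ and $\mathcal O=\ZZ[\frac{1+\sqrt{-q}}2]$. We use two classical facts about $Q$.
\begin{itemize}
\item The group $Q$ has an irreducible character $\theta$ of degree $d$, with values in $\mathcal O$. It sums to $0$ over each subgroup of order $q$, and $|\theta(g)|\leq1$ for every $g\neq1$ of order prime to $q$ (see section 5.2 in \cite{FH}).
\item For $q\geq59$, every subgroup of $Q$ of order prime to $q$ has order at most $q+1$ (Dickson's theorem, II.8.27 in \cite{Hu}).
\end{itemize}

By the Siegel--Walfisz theorem there is a prime $p\equiv1\pmod q$ with $2^{q^2}<p<2^{q^2+1}$. It does not divide $|Q|$, and it splits in $\mathcal O$ by quadratic reciprocity. Reducing $\theta$ modulo a prime of $\mathcal O$ above $p$, we get the character of an absolutely irreducible $\FF_pQ$-module $V$ of dimension $d$. For each subgroup $Q_0\leq Q$, the invariants and the coinvariants of $Q_0$ in $V$ both have dimension $|Q_0|^{-1}\sum_{g\in Q_0}\theta(g)$.

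Set $H_q=V\rtimes Q$, so that $\log|H_q|\asymp q^3$. A generating pair of $Q$ has $|V|^2$ lifts to $H_q$. As $V$ is irreducible, each lift generates either $H_q$ or a complement to $V$. The complements are conjugate by the Schur--Zassenhaus theorem, so there are at most $|V|$ of them, and each contains only one lift. Hence $H_q$ is $2$-generated.

\medskip
To prove (i), let $K\leq H_q$ have index $n$. If $V\not\leq K$, then $n\geq p$, and $|K|\leq p^dq^3\leq2^p\leq2^n$.

Otherwise $K=V\rtimes Q_0$ with $[Q:Q_0]=n$, and the abelianization of $K$ is the product of that of $Q_0$ with the coinvariants $V_{Q_0}$. The group $Q$ is simple and has an element of prime order $q$, so its proper subgroups have index at least $q$. Thus the abelianization of $Q_0$ is trivial if $n=1$, and has order at most $q^3\leq n^3\leq4^n$ if $n>1$. If $q$ divides $|Q_0|$, then $V_{Q_0}=0$. If not, then
\[
\dim V_{Q_0}\leq\frac d{|Q_0|}+1\leq\frac{2q}{|Q_0|}=\frac{4n}{q^2-1},
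\]
so $|V_{Q_0}|\leq2^{5n}$. In all cases $|K/[K,K]|\leq2^{7n}$.

The bound on $R_m$ now follows from Theorem 1.4 in \cite{Je}, which says that every finite $2$-generated group $G$ satisfies $R_m(G)\leq\exp(m\log m+O(m))\ab_m(G)$.

\medskip
For (ii), the Lubotzky--Weiss argument would compare two characters of $V$ on whole $Q$-orbits, which have about $q^3$ points. The next lemma shows that about $q^2\log q$ points of each orbit suffice.

\begin{lem}\label{span}
There is a set $B\subset Q$, with $|B|\leq2q^2\log_2q$, such that every $g\in Q$ acts on $V$ as $\sum_{b\in B}e_bb$ for some $e_b\in\{0,\pm1\}$.
\end{lem}

\begin{proof}
Let $\rho:Q\to U(d)$ have character $\theta$. Let $B\subset Q$ be maximal such that the sums $\sum_{b\in B'}\rho(b)$, for $B'\subset B$, are pairwise distinct.

By Burnside's theorem there are $h_1,\dots,h_{d^2}\in Q$ whose images form a basis of $M_d(\CC)$. Each of the above sums $a$ is determined by the numbers $\tr(a\rho(h_j))$. These lie in $\mathcal O$ and have modulus at most $d|Q|\leq q^4/4$. Distinct elements of $\mathcal O$ are at distance at least $1$, so each number has at most $q^8$ possible values. Hence $2^{|B|}\leq q^{8d^2}$, which gives the bound on $|B|$.

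By maximality, for each $g\in Q$ there is an element $y=g-\sum_{b\in B}e_bb$ of $\ZZ Q$, with $e_b\in\{0,\pm1\}$, such that $\rho(y)=0$. Then $\theta(yh)=0$ for all $h\in Q$, so $yh$ has trace $0$ on $V$ for all $h$. The elements of $Q$ span $\mathrm{End}(V)$, again by Burnside's theorem. So $y$ acts on $V$ as $0$.
\end{proof}

Let $S=(g_iv_i)_{1\leq i\leq k}$, with $g_i\in Q$ and $v_i\in V$, have gap at least $\varepsilon$. Cut the unit circle into $M=\lceil2\pi|B|/\sqrt\varepsilon\rceil$ arcs of length at most $\sqrt\varepsilon/|B|$. We claim that $|V|\leq M^{k|B|}$.

Suppose not. Then two distinct characters of $V$ take values in the same arc at each of the points $b\cdot v_i$, for $b\in B$ and $i\leq k$. Their quotient $\chi$ is non-trivial, and Lemma \ref{span} gives
\[
|\chi(g\cdot v_i)-1|\leq\sqrt\varepsilon\qquad(g\in Q,\ 1\leq i\leq k).
\]
Define $f$ on $H_q$ by $f(gv)=\chi(v)$, for $g\in Q$ and $v\in V$. This function has modulus $1$ and mean $0$. Moreover
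\[
f(g_iv_i\,gv)=\chi(g^{-1}\cdot v_i)\,f(gv).
\]
So each entry of $S$ moves $f$ by at most $\sqrt\varepsilon\,\|f\|$ in the regular representation. Hence $\gap(H_q,S)\leq\varepsilon/2$, a contradiction.

Taking logarithms in the claim:
\[
k\geq\frac{d\log p}{|B|\log M}\geq\frac{c\,q}{\log q\,\log(q/\varepsilon)},
\]
as required. \hfill$\square$

\begin{remark}
By the theorem of Alon and Roichman \cite{AR}, $O(\log|G|)$ generators make any finite group $G$ an expander. Theorem \ref{affine} shows that, assuming bounded generation and \eqref{classical}, the exponent of $\log|G|$ in this bound cannot be lowered below $1/3$.
\end{remark}

\end{document}
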